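\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\cX}{\mathcal X}
\newcommand{\fG}{\mathfrak G}
\newcommand{\mF}{\mathbb F}
\newcommand{\grp}[1]{\langle #1\rangle}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\soc}{Soc}
\DeclareMathOperator{\pr}{pr}

\begin{document}
\title[Families of groups forcing schurity and separability]{Families of groups forcing schurity and separability of quasiregular coherent configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The type of a quasiregular coherent configuration is the family of groups associated with its homogeneous components. Hirasaka, Kim, and Ponomarenko proved that such a configuration is schurian and separable if all these groups have distributive lattices of normal subgroups, or if there are at most three of them. For an arbitrary family of finite groups, we prove that (a) all configurations of this type are schurian if and only if all of them are separable, (b) both properties hold unless four of the groups have a normal section $M\oplus M$ for the same irreducible module~$M$, and (c) both fail if four of the groups have a common quotient whose lattice of normal subgroups is not distributive. This gives a converse of the distributivity theorem and an exact criterion for nilpotent groups. We also show that for supersolvable groups there is no criterion in terms of subfamilies of bounded size.
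\end{abstract}

\maketitle

\section{Introduction}

Each homogeneous component of a quasiregular coherent configuration is a regular scheme, and so is essentially a finite group. The family $\fG=\{G_i\}_{i\in I}$ of these groups is the {\it type} of the configuration (the definitions are recalled in Section~\ref{s:cc}). The type is far from determining the configuration. Nevertheless, it may guarantee that the configuration is {\it schurian}, that is, comes from a permutation group, and {\it separable}, that is, is determined by its intersection numbers. Let us call a family $\fG$ {\it tame} if every quasiregular coherent configuration of type~$\fG$ has both properties. Our aim is to find out which families are tame.\medskip

We say that a group is {\it distributive} if its lattice of normal subgroups is distributive. Hirasaka, Kim, and Ponomarenko proved that $\fG$ is tame if all the $G_i$ are distributive, and also if $|I|\le 3$ \cite[Theorems~1.2 and~1.3]{HKP}. The first of these results extends theorems of H.~Neumann on amalgams of cyclic groups~\cite{N} and of Zieschang on association schemes~\cite{Z}; for cyclic groups, it has a counterpart in the theory of relation algebras~\cite{AG}. Non-schurian or non-separable configurations and closely related schemes have been constructed from the groups $C_p\times C_p$, see \cite{EP,FKV,HK,HKP,R}. To the best of our knowledge, the two theorems of~\cite{HKP} are so far the most general sufficient conditions for tameness.\medskip

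For a single configuration, neither of the two properties implies the other (see~\cite{R} and Section~\ref{s:four}). Our first result says that this difference disappears at the level of types. No assumption on the groups is needed.

\begin{theorem}\label{t:equiv}
Let $\fG$ be a family of finite groups. Then all quasiregular coherent configurations of type $\fG$ are schurian if and only if all of them are separable.
\end{theorem}

The proof, given in Section~\ref{s:equiv}, treats a configuration as a system of binary constraints in the groups $G_i$ (Section~\ref{s:sys}). In this language, schurity is the property called sensitivity in~\cite{BKTV}, where it is studied for whole varieties of algebras. We examine a counterexample whose constraints cannot be weakened. This device is familiar in the theory of constraint satisfaction, see, e.g., \cite{Zh}. In our situation it yields strong restrictions on the groups (Section~\ref{s:crit}), which also lead to the second main result.\medskip

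Given a group $G$ and a finite irreducible $G$-module $M$, denote by
$$
A(M)=M\rtimes (G/C_G(M))
$$
the associated primitive affine group. Let $\Sigma(G)$ be the set of isomorphism classes of those $A(M)$ for which $G$ has normal subgroups $L<U$ such that $U/L$ is abelian and $G$-isomorphic to $M\oplus M$. The two summands and the diagonal of $M\oplus M$ violate the distributive law, so $\Sigma(G)=\varnothing$ for every distributive group~$G$.

\begin{theorem}\label{t:four}
Let $\fG=\{G_i\}_{i\in I}$ be a family of finite groups.
\begin{enumerate}
\item If $\Sigma(G_i)\cap\Sigma(G_j)\cap\Sigma(G_k)\cap\Sigma(G_l)=\varnothing$ for any four distinct indices $i,j,k,l$, then $\fG$ is tame.
\item If four members of $\fG$ have a common non-distributive quotient, then there are both non-schurian and non-separable quasiregular coherent configurations of type~$\fG$.
\end{enumerate}
\end{theorem}

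Statement~(1) contains both theorems of~\cite{HKP} quoted above. It allows any three of the groups to be arbitrary if the rest are distributive, and it covers arbitrarily large families with no distributive member at all. Statement~(2) supplies the converse of the distributivity theorem.

\begin{corollary}\label{c:class}
For a class $\mathcal K$ of finite groups, the following are equivalent:
\begin{enumerate}
\item every quasiregular coherent configuration with groups in $\mathcal K$ is schurian,
\item every quasiregular coherent configuration with groups in $\mathcal K$ is separable,
\item every group in $\mathcal K$ is distributive.
\end{enumerate}
If $G\in\mathcal K$ is not distributive, then {\rm(1)} and {\rm(2)} fail already for the type $(G,G,G,G)$.
\end{corollary}

For many groups the two statements of Theorem~\ref{t:four} meet, and we obtain a complete answer for each individual family.

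\begin{corollary}\label{c:nilp}
Assume that each member of $\fG$ is nilpotent or is solvable with abelian Sylow subgroups. Then $\fG$ is tame if and only if no four of its members have a common non-distributive quotient. In particular, a family of nilpotent groups is tame if and only if, for every prime~$p$, at most three of its members have a non-cyclic Sylow $p$-subgroup.
\end{corollary}

Theorem~\ref{t:four} and its corollaries are proved in Section~\ref{s:prooffour}. It is tempting to conjecture that the criterion of Corollary~\ref{c:nilp} holds for all finite groups. In Section~\ref{s:sphere} we disprove this, and show that no criterion which inspects a bounded number of groups at a time can replace it.

\begin{theorem}\label{t:sphere}
For every even $n\ge 4$, there is a family of $n$ supersolvable groups which is not tame, although each of its proper subfamilies is tame and no two of its members have a common non-distributive quotient.
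\end{theorem}

Thus, for arbitrary groups we obtain Theorem~\ref{t:equiv} and the two conditions of Theorem~\ref{t:four}, but not an explicit list of the tame families. Finally, in Section~\ref{s:four} we answer the two questions on configurations with four fibers that conclude~\cite{HKP}.\medskip

{\bf Notation.}

All groups and index sets are finite. The members of a family are counted with multiplicity. The socle of a group $G$ is denoted by $\soc(G)$.

For binary relations $r$ and $s$, we write $r^*$ for the transpose of $r$, and $r\circ s$ for the set of all $(\alpha,\beta)$ such that $(\alpha,\gamma)\in r$ and $(\gamma,\beta)\in s$ for some~$\gamma$. Juxtaposition always means multiplication in a group.

For $x\in\prod_iG_i$ and $e=(i,j)$, we put $x_e=x_{ij}=(x_i,x_j)$. The maps $x\mapsto x_i$ and $x\mapsto x_{ij}$ are denoted by $\pr_i$ and $\pr_{ij}$. A subgroup of a direct product is {\it subdirect} if it projects onto each factor.

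Each $G_i$ is regarded as a subgroup of $G_i\times G_j$ and of $\prod_iG_i$. For instance, if $T\le G_i$ and $X\subseteq G_i\times G_j$, then $TX=(T\times 1)X$.

\section{Coherent configurations}\label{s:cc}

The standard facts collected in this section can be found in~\cite{CP}.

\subsection{Definitions.}
Let $S$ be a partition of $\Omega\times\Omega$ which is closed under transposition and in which the diagonal is a union of classes. The pair $\cX=(\Omega,S)$ is a {\it coherent configuration} if for all $r,s,t\in S$, the number $c_{rs}^t$ of points $\gamma$ with $(\alpha,\gamma)\in r$ and $(\gamma,\beta)\in s$ is the same for all $(\alpha,\beta)\in t$. The classes of $S$ are the {\it basis relations}, and the $c_{rs}^t$ are the {\it intersection numbers}. A {\it fiber} is a set $\Delta\subseteq\Omega$ whose diagonal belongs to~$S$. Every basis relation lies in a product of two fibers and projects onto both of them. The composition of two basis relations is a union of basis relations.

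\subsection{Schurity and separability.}
The group $\aut(\cX)$ consists of the permutations of $\Omega$ that fix every basis relation. If its orbits on $\Omega\times\Omega$ are exactly the basis relations, then $\cX$ is {\it schurian}. An {\it algebraic isomorphism} from $\cX$ to $\cX'=(\Omega',S')$ is a bijection $\varphi:S\to S'$ preserving the intersection numbers. It respects fibers, transposition, valencies, and composition. If every algebraic isomorphism from $\cX$ is induced by a bijection of the point sets, then $\cX$ is {\it separable}.

\subsection{Quasiregular coherent configurations.}
We say that $\cX$ is {\it quasiregular} if for every fiber $\Delta$, each basis relation inside $\Delta\times\Delta$ is the graph of a permutation of~$\Delta$. These permutations form a regular group on $\Delta$, and the family of all such groups, taken up to isomorphism, is the {\it type} of~$\cX$. The composition of one of these graphs with a basis relation, on either side, is a basis relation or is empty. Algebraic isomorphisms preserve quasiregularity.

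\section{Systems and their twists}\label{s:sys}

In this section, we express schurity and separability in terms of subgroups of direct products. Let $\fG=\{G_i\}_{i\in I}$ be a family of groups.

\begin{definition}
A {\it system} on $\fG$ is a family $R$ of subdirect subgroups $R_{ij}\le G_i\times G_j$, $i\ne j$, such that
\begin{equation}\label{e:sys}
R_{ji}=R_{ij}^*\quad\text{and}\quad R_{ik}\subseteq R_{ij}\circ R_{jk}
\end{equation}
for all distinct $i,j,k\in I$. Systems on $\fG$ are ordered by componentwise inclusion.
\end{definition}

For example, the projections $\pr_{ij}(H)$ of a subdirect subgroup $H\le\prod_iG_i$ form a system. Given a system $R$, we put
$$
G_{ij}=\{g\in G_i:\ (g,1)\in R_{ij}\}.
$$
This is a normal subgroup of $G_i$, and $R_{ij}$ defines an isomorphism $G_i/G_{ij}\to G_j/G_{ji}$. So our systems are the systems of linked quotients of~\cite{HKP} in a different notation. The subgroups of $G_i\times G_j$ containing $R_{ij}$ are the groups $LR_{ij}$ with $G_{ij}\le L\trianglelefteq G_i$, and $L$ is recovered as the intersection of such a subgroup with~$G_i$. Furthermore,
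\begin{equation}\label{e:comp}
R_{ij}\circ R_{jk}=G_{ij}R_{ik}.
\end{equation}
Indeed, the left-hand side is a subgroup containing $G_{ij}$ and $R_{ik}$. Conversely, if $(x,y)\in R_{ij}$ and $(y,z)\in R_{jk}$, then by~\eqref{e:sys} there is $x'$ with $(x',y)\in R_{ij}$ and $(x',z)\in R_{ik}$, and $x\in G_{ij}x'$.

\begin{definition}
Let $C$ be a family of right cosets $C_{ij}=R_{ij}c_{ij}\subseteq G_i\times G_j$, $i\ne j$, with $C_{ji}=C_{ij}^*$. A {\it solution of $C$ on} $J\subseteq I$ is a tuple $x\in\prod_{i\in J}G_i$ such that $x_{ij}\in C_{ij}$ for all distinct $i,j\in J$; a {\it solution} is a solution on~$I$. We call $C$ a {\it twist} of $R$ if it has a solution on every three-element subset of~$I$.
\end{definition}

The system $R$ is a twist of itself, and its solutions form a group $H(R)$. The solutions of any twist, if they exist, form a right coset of $H(R)$. Translating \eqref{e:comp} by a solution on $\{i,j,k\}$, we see that for every twist~$C$,
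\begin{equation}\label{e:comptw}
C_{ik}\subseteq C_{ij}\circ C_{jk}=G_{ij}C_{ik}.
\end{equation}
We say that $R$ is {\it schurian} if $\pr_{ij}(H(R))=R_{ij}$ for all $i\ne j$, and {\it separable} if every twist of $R$ has a solution. Both properties are immediate from the definitions when $|I|\le 3$.\medskip

The first assertion of the next proposition is essentially contained in \cite[Section~4]{HKP}. We give a full proof, since we need to keep track of algebraic isomorphisms.

\begin{proposition}\label{p:dict}
Every system $R$ on $\fG$ defines a quasiregular coherent configuration $\cX(R)$ of type $\fG$, and up to isomorphism all quasiregular coherent configurations of type $\fG$ arise in this way. The configuration $\cX(R)$ is schurian (respectively, separable) if and only if so is~$R$.
\end{proposition}

\begin{proof}
Let $C$ be a twist of $R$, and let $C_{ii}=R_{ii}$ be the diagonal of $G_i\times G_i$. On the disjoint union of the $G_i$, consider the partition $\cX(C)$ of all pairs into the sets
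$$
gC_{ij},\qquad g\in G_i\times G_j,\quad i,j\in I.
$$
Its classes inside $G_i\times G_i$ are the graphs $\lambda_g=\{(x,gx):x\in G_i\}$ of the left multiplications.

First let $C=R$. Two pairs in one class $gR_{ik}$ differ by right multiplication by some $(g_i,g_k)\in R_{ik}$. For any $j\in I$, there is $g_j$ with $(g_i,g_j)\in R_{ij}$ and $(g_j,g_k)\in R_{jk}$. Right multiplication by $g_j$ matches the intermediate points in $G_j$ for the two pairs. Hence $\cX(R)$ is a quasiregular coherent configuration of type~$\fG$.

Now let $C$ be arbitrary. On the union of at most three fibers, the bijection
$$
\varphi_C:gR_{ij}\mapsto gC_{ij}
$$
is induced by right multiplication by a solution of $C$ on the corresponding indices. Therefore $\cX(C)$ is a coherent configuration and $\varphi_C$ is an algebraic isomorphism. A bijection inducing $\varphi_C$ fixes all the $\lambda_g$, and so is the right multiplication by some $x\in\prod_iG_i$. This multiplication induces $\varphi_C$ exactly when $x$ is a solution of~$C$. In particular, $\aut(\cX(R))=H(R)$. Its orbits on $G_i\times G_j$ are the left cosets of $\pr_{ij}(H(R))$, which proves the assertion on schurity.

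Next, let $\cX'$ be any quasiregular coherent configuration of type $\fG$. Choosing a point in each fiber, we identify the $i$th fiber with $G_i$ so that its basis relations become the $\lambda_g$. Since $(g,g')r=\lambda_g^*\circ r\circ\lambda_{g'}$ for $r\subseteq G_i\times G_j$, left multiplications permute the basis relations inside $G_i\times G_j$. So these relations are the left cosets of the one containing $(1,1)$, which is a subdirect subgroup $R'_{ij}$. The relation $R'_{ij}\circ R'_{jk}$ contains $(1,1)$, and hence contains $R'_{ik}$. Thus $R'$ is a system and $\cX'=\cX(R')$.

Finally, let $\varphi:\cX(R)\to\cX'$ be an algebraic isomorphism. Then $\cX'$ is quasiregular, and the above identification can be made so that $\varphi(\lambda_g)=\lambda_g$ for all~$g$. It follows that $\varphi$ commutes with left multiplications. Consequently, $C_{ij}:=\varphi(R_{ij})$ is a left coset of $R'_{ij}$ whose stabilizer under left multiplication is $R_{ij}$. This means that $C_{ij}$ is a right coset of $R_{ij}$. Also $C_{ji}=C_{ij}^*$ and $C_{ik}\subseteq C_{ij}\circ C_{jk}$, because the same holds for~$R$. Hence $C$ is a twist and $\varphi=\varphi_C$, which proves the assertion on separability.
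\end{proof}

A {\it minor} of $\fG$ is a family $\{G_i/N_i\}_{i\in J}$, where $J\subseteq I$ and $N_i\trianglelefteq G_i$. Let $R$ be a system on this minor, $|J|\ge 2$. Its {\it lift} is the system on $\fG$ formed by the full preimages of the $R_{ij}$ for $i,j\in J$, and by the groups $G_i\times G_j$ for the remaining pairs. The twists of the lift are obtained from those of $R$ in the same way, and their solutions are the preimages of the solutions. Thus the lift is schurian (separable) if and only if so is~$R$. This gives the first part of the following lemma. A system is called {\it reduced} if $\bigcap_{j\ne i}G_{ij}=1$ for all~$i$.

\begin{lemma}\label{l:minor}
Let $\mathcal P$ be the property of being schurian or that of being separable.
\begin{enumerate}
\item If all systems on $\fG$ have $\mathcal P$, then so do all systems on its minors.
\item If some system on $\fG$ fails $\mathcal P$, then there is a minor of $\fG$ consisting of at least four groups, all nontrivial, and a reduced system $R$ on it such that $R$ fails $\mathcal P$ but every system strictly containing $R$ has~$\mathcal P$.
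\end{enumerate}
\end{lemma}

\begin{proof}
To prove (2), take a minor carrying a system that fails $\mathcal P$, with the least possible sum of the orders of its groups. Let $R$ be a maximal such system on it. There are at least four indices. The system $R$ is the lift of a system on the quotients by the subgroups $\bigcap_{j\ne i}G_{ij}$. If one of the groups is trivial, then $R$ is also the lift of a system on the remaining ones. Now the assertion follows from minimality.
\end{proof}

\section{Critical systems}\label{s:crit}

We start with a way of enlarging a system so that everything that is lost can be recovered from a single constraint. Let $R$ be a system, let $T$ be a minimal normal subgroup of $G_a$, and let $b\ne a$ be such that $T\not\le G_{ab}$. On the set
$$
J=\{c\ne a:\ T\not\le G_{ac}\},
$$
consider the graph in which $c$ and $d$ are adjacent if $T\not\le G_{ac}G_{ad}$. Denote by $B$ its connected component containing~$b$. Put
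\begin{equation}\label{e:plus}
R^+_{ac}=TR_{ac}\quad\text{and}\quad R^+_{ca}=(R^+_{ac})^*,\qquad c\in B,
\end{equation}
and $R^+_e=R_e$ for all other pairs~$e$.

\begin{lemma}\label{l:star}
The family $R^+$ is a system strictly containing~$R$. If $C$ is a twist of $R$, then the cosets $C^+_e=R^+_eC_e$ form a twist $C^+$ of $R^+$. A solution $x$ of $C^+$ is a solution of $C$ if and only if $x_{ab}\in C_{ab}$.
\end{lemma}

\begin{proof}
To verify \eqref{e:sys}, it suffices to show that $T\le R^+_{ad}\circ R^+_{dc}$ for all $c\in B$ and $d\ne a,c$. This is clear if $d\in B$. Otherwise $T\le G_{ad}G_{ac}$, and we apply~\eqref{e:comp}. Clearly, $R^+_{ab}\ne R_{ab}$, and $C^+$ is a twist because $C^+_e\supseteq C_e$.

Let $x$ be a solution of $C^+$ such that $x_{ac}\in C_{ac}$ for some $c\in B$, and let $d$ be adjacent to~$c$. Then $x_{ad}\in\tau C_{ad}$ for some $\tau\in T$. On the other hand, $x_{cd}\in C_{cd}$, and so $x_{ad}\in G_{ac}C_{ad}$ by~\eqref{e:comptw}. Hence $\tau\in T\cap G_{ac}G_{ad}=1$, that is, $x_{ad}\in C_{ad}$. Since $B$ is connected, we are done.
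\end{proof}

A system $R$ on a family of nontrivial groups is called {\it critical} if it is reduced and non-schurian, and every system strictly containing it is schurian. For such a system, we put
$$
H=H(R)\quad\text{and}\quad P_{ij}=\pr_{ij}(H).
$$
A pair $(i,j)$ of distinct indices is {\it exact} if $P_{ij}=R_{ij}$, and {\it inexact} otherwise. By definition, inexact pairs exist.

\begin{lemma}\label{l:crit}
Let $R$ be a critical system, $a\in I$, and $T$ a minimal normal subgroup of~$G_a$. Then
\begin{enumerate}
\item if $T\not\le G_{ab}$, then $(a,b)$ is exact; consequently, $H$ is subdirect and $\soc(G_i)\le G_{ij}$ for every inexact pair $(i,j)$,
\item $T\le XY$ for some normal subgroups $X,Y$ of $G_a$ with $T\cap X=T\cap Y=1$; consequently, $\soc(G_a)\ne T$, the group $T$ is abelian, and $A(T)\in\Sigma(G_a)$,
\item the isomorphism class of $A(T)$ depends neither on $a$ nor on~$T$.
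\end{enumerate}
\end{lemma}

\begin{proof}
Since $R$ is reduced, there exists $b\ne a$ with $T\not\le G_{ab}$. For any such $b$, define $J$, $B$, and $R^+$ as above, and put $\Gamma=H(R^+)$. The system $R^+$ is schurian. Together with Lemma~\ref{l:star}, this gives
\begin{equation}\label{e:gamma}
\pr_e(\Gamma)=R^+_e\ \text{ for all }e,\qquad H=\{\gamma\in\Gamma:\ \gamma_{ab}\in R_{ab}\}.
\end{equation}
Hence $P_{ab}=R_{ab}$, and in particular $\pr_a(H)=G_a$. This proves (1).

Assume that there are no $X$ and $Y$ as in (2). Then any two indices of $J$ are adjacent. So $B=J$, and $R^+_{ac}=TR_{ac}$ for all $c\ne a$. Thus $T\le\Gamma$, and $\Gamma=TH$ by~\eqref{e:gamma}. It follows that all pairs not involving $a$ are exact. By~(1), so are the pairs $(a,j)$ with $j\in J$.

Let $j\notin J\cup\{a\}$. Then $R_{aj}=R^+_{aj}=TP_{aj}$. The group $X=\{g:(g,1)\in P_{aj}\}$ is normal in $G_a$, because $H$ is subdirect. For $\tau\in T$, we have
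$$
(\tau,1)\in R_{aj}\subseteq R_{ab}\circ R_{bj}=R_{ab}\circ P_{bj}.
$$
So there is $h\in H$ with $h_j=1$ and $(\tau,h_b)\in R_{ab}$. Then $h_a\in X$ and $\tau\in h_aG_{ab}$. Thus $T\le XG_{ab}$, and our assumption forces $T\le X$. Hence $R_{aj}=P_{aj}$. We have shown that all pairs are exact, a contradiction.

So $X$ and $Y$ exist. They are nontrivial and meet $T$ trivially, whence $\soc(G_a)\ne T$. Both of them centralize $T$, and therefore $T$ is abelian. Put $L=X\cap Y$ and $V=X\cap TY$. Since $TY\le XY$, we have $VY=TY$, and so $V/L\cong TY/Y\cong T$ as groups with operators $G_a$. Since also $T\cap V=1$, the section $TV/L$ is $G_a$-isomorphic to $T\oplus T$. This proves~(2).

To prove (3), fix an inexact pair $(i,j)$. By (1), we have $R^+_{ij}=R_{ij}$. There are no normal subgroups of $G_a$ strictly between $G_{ab}$ and $TG_{ab}$, so $R_{ab}$ is a maximal subgroup of $TR_{ab}$. By~\eqref{e:gamma}, the group $H$ is maximal in~$\Gamma$. The epimorphism $\pr_{ij}:\Gamma\to R_{ij}$ takes $H$ to the proper subgroup $P_{ij}$, and hence $H$ is the full preimage of $P_{ij}$. It follows that the three actions
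$$
TR_{ab}\ \text{on}\ TR_{ab}/R_{ab},\qquad \Gamma\ \text{on}\ \Gamma/H,\qquad R_{ij}\ \text{on}\ R_{ij}/P_{ij}
$$
induce isomorphic permutation groups. In the first action, the cosets are $\tau R_{ab}$ with $\tau\in T$, and they are pairwise distinct. The group $T$ acts on them by translations, and $(g,g')\in R_{ab}$ acts as conjugation by~$g$. So the induced group is $A(T)$. The third action does not depend on $a$ or~$T$.
\end{proof}

\section{Proof of Theorem~\ref{t:equiv}}\label{s:equiv}

By Proposition~\ref{p:dict}, we may work with systems. Assume first that all systems on $\fG$ are schurian, but not all of them are separable. After passing to a minor (Lemma~\ref{l:minor}), we have a reduced system $R$ on nontrivial groups and a twist $C$ of $R$ without solutions, while all larger systems are separable. Choose $a$, $T$, and $b$ as in Lemma~\ref{l:star}. The twist $C^+$ has a solution $y$, and all its solutions form the coset $H(R^+)y$. Since $R^+$ is schurian, this coset projects onto $R^+_{ab}y_{ab}=C^+_{ab}$. So some solution $x$ of $C^+$ satisfies $x_{ab}\in C_{ab}$. By Lemma~\ref{l:star}, it is a solution of $C$, a contradiction.\medskip

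In view of Lemma~\ref{l:minor}, the converse follows from the next statement.

\begin{proposition}
If a family of groups carries a critical system, then it carries a non-separable system.
\end{proposition}

\begin{proof}
Let $R$ be a critical system; we keep the notation of Section~\ref{s:crit}. Let $D$ be a minimal normal subgroup of $H$, and put
$$
N_a=\pr_a(D),\qquad N_e=N_a\times N_b\quad\text{for }e=(a,b).
$$
Since $H$ is subdirect, each $N_a$ is trivial or minimal normal in~$G_a$. By Lemma~\ref{l:crit}(1),
\begin{equation}\label{e:Ne}
N_e\le R_e\quad\text{for every inexact pair }e.
\end{equation}

Fix an inexact pair $f=(i,j)$. We claim that $D$ can be chosen so that
\begin{equation}\label{e:choice}
N_fP_f\ne R_f.
\end{equation}
Suppose that one of $\pr_i$ and $\pr_j$, say the former, is not injective on~$H$. Take $D$ inside its kernel. Then $N_f=1\times N_j=\pr_f(D)\le P_f$, and \eqref{e:choice} holds. Otherwise, $P_f$ is the graph of an isomorphism $G_i\to G_j$, and we take any~$D$. In this case $N_fP_f=N_iP_f$ meets $G_i$ in $N_i$. On the other hand, $R_f$ contains $\soc(G_i)$, which is strictly larger than $N_i$ by Lemma~\ref{l:crit}(2). The claim is proved.\medskip

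Define
$$
Q_e=\begin{cases}
R_e&\text{if $e$ is exact},\\
N_eP_e&\text{if $e$ is inexact}.
\end{cases}
$$
By~\eqref{e:Ne}, we have $P_e\le Q_e\le R_e$ and $Q_e\le N_eP_e$ for all~$e$. Let us check that $Q$ is a system, that is, $Q_{ac}\subseteq Q_{ab}\circ Q_{bc}$. If $(a,b)$ and $(b,c)$ are both exact, this follows from \eqref{e:sys} for~$R$. Otherwise, by symmetry we may assume that $(a,b)$ is inexact. The group $Q_{ab}\circ Q_{bc}$ contains $P_{ac}$. It also contains $N_a\times N_c$, because for all $n\in N_a$ and $d\in D$ we have $(n,d_b)\in Q_{ab}$ and $(d_b,d_c)\in Q_{bc}$. Hence it contains $Q_{ac}$.\medskip

The groups $N_eR_e$ also form a system. It strictly contains $R$, since $R$ is reduced and some $N_a$ is nontrivial. So it is schurian. By~\eqref{e:choice}, it has a solution $\gamma$ with $\gamma_f\in R_f\setminus Q_f$. Put
$$
C_e=\begin{cases}
R_e&\text{if $e$ is exact},\\
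Q_e\gamma_e&\text{if $e$ is inexact}.
\end{cases}
$$
Each $C_e$ is a right coset of $Q_e$, and $C_e\subseteq R_e$ by~\eqref{e:Ne}. To see that $C$ is a twist of $Q$, consider three distinct indices $a,b,c$.
\begin{enumerate}
\item[(a)] Let at least two of the three pairs be exact, say $(a,b)$ and $(b,c)$. Then $C_{ac}\subseteq R_{ac}\subseteq C_{ab}\circ C_{bc}$, and there is a solution on $\{a,b,c\}$.
\item[(b)] Let $(a,b)$ be the only exact pair. There are $n_a\in N_a$ and $n_b\in N_b$ such that $(n_a\gamma_a,n_b\gamma_b)\in R_{ab}$. Since $N_a\le Q_{ac}$ and $N_b\le Q_{bc}$, the triple $(n_a\gamma_a,n_b\gamma_b,\gamma_c)$ is a solution.
\item[(c)] If none of the pairs is exact, then $(\gamma_a,\gamma_b,\gamma_c)$ is a solution.
\end{enumerate}
Finally, a solution $x$ of $C$ would belong to $H$, because $C_e\subseteq R_e$ for all~$e$. Then $x_f\in P_f\le Q_f$, whereas $C_f=Q_f\gamma_f$ is disjoint from~$Q_f$. Thus $Q$ is not separable.
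\end{proof}

\section{Proof of Theorem~\ref{t:four}}\label{s:prooffour}

Suppose that $\fG$ is not tame. By Theorem~\ref{t:equiv} and Proposition~\ref{p:dict}, it carries a non-schurian system. By Lemma~\ref{l:minor}, there is a critical system on a minor $\{G_i/N_i\}_{i\in J}$ with $|J|\ge 4$. Statements (2) and (3) of Lemma~\ref{l:crit} show that the sets $\Sigma(G_i/N_i)$, $i\in J$, have a common element. Since $\Sigma(G_i/N_i)\subseteq\Sigma(G_i)$, statement~(1) follows.\medskip

To prove statement (2), it suffices by Lemma~\ref{l:minor}(1) and Theorem~\ref{t:equiv} to construct a non-schurian system on four copies of a non-distributive group~$G$. A modular lattice which is not distributive contains a diamond. So $G$ has normal subgroups $L<N_1,N_2,N_3<U$ such that any two of the $N_s$ have intersection $L$ and product~$U$. Put $R_{ij}=\{(x,y):\ xy^{-1}\in G_{ij}\}$, where $G_{ij}=G_{ji}$ is the $(i,j)$-entry of the array
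$$
\begin{pmatrix}
 & N_1 & N_2 & N_3\\
N_1 & & N_3 & N_2\\
N_2 & N_3 & & U\\
N_3 & N_2 & U &
\end{pmatrix}.
$$
For distinct $i,j,k$, we have $G_{ij}G_{jk}=U\ge G_{ik}$, and so $R$ is a system. If $x\in H(R)$ and $x_4=1$, then
$$
x_1\in N_3,\qquad x_2\in x_1N_1\cap N_2,\qquad x_3\in x_1N_2\cap x_2N_3.
$$
Thus the coset $x_1L$ determines $x_2L$ and then $x_3L$. Consequently, $x_3$ takes at most $|N_3|<|U|$ values. Since $U\times 1\le R_{34}$, the system $R$ is not schurian.\qed\medskip

Corollary~\ref{c:class} is an immediate consequence of Theorem~\ref{t:four}.

\begin{proof}[Proof of Corollary~\ref{c:nilp}]
Let $G$ be a member of $\fG$, and let $U/L\cong M\oplus M$ be a section as in the definition of $\Sigma(G)$. Put $K=G/C_G(M)$. We claim that $(M\oplus M)\rtimes K$ is a quotient of~$G$. This group is not distributive. It is determined by the isomorphism class of $A(M)$, because $M$ is the unique minimal normal subgroup of $A(M)$. So, given the claim, the first assertion follows from Theorem~\ref{t:four}.

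Let $p$ be the exponent of~$M$. If $G$ is nilpotent, then $M=C_p$ and $K=1$. The Sylow $p$-subgroup of $G$ is not cyclic, and hence $G$ maps onto $C_p\times C_p$. This proves the claim in the nilpotent case. It also shows that for nilpotent $G$, the set $\Sigma(G)$ consists of those $C_p$ for which the Sylow $p$-subgroup is not cyclic, which gives the second assertion.

Let $G$ be solvable with abelian Sylow subgroups. Factoring out $O_{p'}(G)$ does not affect the $p$-section $U/L$, so we assume that $O_{p'}(G)=1$. Then $O_p(G)$ contains its centralizer. Hence it is a Sylow $p$-subgroup $P$, and $G=P\rtimes Y$ for a $p'$-group~$Y$. The $Y$-module $W=P/(P\cap L)$ contains $(P\cap U)/(P\cap L)\cong M\oplus M$, and this submodule lies in the kernel of multiplication by~$p$. That kernel has the same composition factors as the cokernel $W/pW$, which is completely reducible by Maschke's theorem. So $M\oplus M$ is a quotient of $P$. Therefore $G$ maps onto $(M\oplus M)\rtimes Y$, and hence onto $(M\oplus M)\rtimes K$.
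\end{proof}

\section{Proof of Theorem~\ref{t:sphere}}\label{s:sphere}

Take a simplicial triangulation of the sphere with $n$ faces; one exists for every even $n\ge 4$. Let $I$ be the set of faces, each regarded as a set of three vertices. Assign distinct odd primes $q_t$ to the vertices $t$, and choose a prime $p$ congruent to $1$ modulo all the~$q_t$. Let $\grp{u,v}$ be the nonabelian group of order $p^3$ and exponent~$p$. Put
$$
E_t=\grp{u,v}\rtimes C_{q_t},
$$
where a generator of $C_{q_t}$ acts by $u\mapsto u^{\mu}$, $v\mapsto v^{1/\mu}$ for some $\mu$ of order $q_t$ in $\mF_p^\times$. The group $E_t$ is supersolvable and is generated by its $q_t$-elements. The element $z_t=[u,v]$ is central in it; we put $\overline E_t=E_t/\grp{z_t}$. For a face $a=\{x,y,w\}$, define
$$
G_a=(E_x\times E_y\times E_w)/\grp{z_xz_yz_w},\qquad Z_a=\grp{z_x,z_y,z_w}\le G_a.
$$
We identify $E_x,E_y,E_w$ with their images in~$G_a$. The central subgroup $Z_a\cong C_p\times C_p$ is generated by any two of $z_x,z_y,z_w$. We shall show that $\fG=\{G_a\}_{a\in I}$ is the required family.

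\begin{lemma}\label{l:links}
The group $G_a/Z_a$ is distributive. If $N\trianglelefteq G_a$ and $G_a/N$ is isomorphic to a quotient of $G_b$ with $b\ne a$, then $G_a/N$ is distributive, and either $N\ge Z_a$, or $N=E_t$ where $a\setminus b=\{t\}$.
\end{lemma}

\begin{proof}
Since the $q_t$ are odd, the nine factors of a chief series of $G_a/Z_a=\overline E_x\times\overline E_y\times\overline E_w$ are pairwise non-isomorphic as groups with operators. A diamond in the lattice of normal subgroups would produce two isomorphic factors in one chief series. So $G_a/Z_a$ is distributive.

Let, say, $w\notin b$. Then $q_w$ does not divide $|G_a/N|$, and so $E_w\le N$. Consider
$$
G_a/E_w=E_{xy}:=(E_x\times E_y)/\grp{z_xz_y}.
$$
The Sylow $p$-subgroup of $E_{xy}$ is normal and extraspecial, and its centralizer is its center $\grp{z_x}$. Hence every nontrivial normal subgroup of $E_{xy}$ contains $\grp{z_x}$. Since $E_{xy}/\grp{z_x}$ is distributive, so are $E_{xy}$ and $G_a/N$. Moreover, either $N\ge Z_a$ or $N=E_w$. In the latter case $q_xq_y$ divides $|G_b|$, and so $x,y\in b$.
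\end{proof}

Thus no two members of $\fG$ have a common non-distributive quotient. The proof of the next lemma adds one fiber at a time by means of the distributive law, as in \cite{Z} and \cite[Section~6]{HKP}.

\begin{lemma}
Every proper subfamily of $\fG$ is tame.
\end{lemma}

\begin{proof}
By Theorem~\ref{t:equiv}, it suffices to find a solution of any twist $C$ of a system on $\{G_a\}_{a\in J}$, where $\varnothing\ne J\subsetneq I$. We use induction on~$|J|$. There is a face $a=\{x,y,w\}$ in $J$ such that the other face through the edge $\{x,y\}$ is not in~$J$. Let $(g_b)$ be a solution on $J\setminus\{a\}$. For $b\in J\setminus\{a\}$, the set
$$
D_b=\{g\in G_a:\ (g,g_b)\in C_{ab}\}
$$
is a coset of $G_{ab}$. Any two of these cosets meet by~\eqref{e:comptw}, and we need a point common to all of them.

In a distributive group, pairwise intersecting cosets of normal subgroups have a common point. This follows by induction from the identity $(\bigcap_sN_s)N=\bigcap_sN_sN$. Applying it to $G_a/Z_a$, we find $g\in\bigcap_bD_bZ_a$. By Lemma~\ref{l:links}, we have $D_bZ_a=D_b$ except for at most one $b$ with $G_{ab}=E_x$ and at most one $b'$ with $G_{ab'}=E_y$. Multiplying $g$ by a power of $z_y$, we move it into $D_b$. Multiplying it by a power of $z_x$, we move it into $D_{b'}$. Since $z_x\in E_x$ and $z_y\in E_y$, neither correction spoils the other conditions.
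\end{proof}

It remains to prove that $\fG$ is not tame. The final count below is of the kind used by Cai, F\"urer, and Immerman~\cite{CFI}. Let $\pi_c:\prod_tE_t\to G_c$ be the natural epimorphisms, and let $R$ be the system formed by the groups
$$
R_{cd}=\Big\{(\pi_c(g),\pi_d(g)):\ g\in\prod_tE_t\Big\}.
$$
Note that $E_t\le G_{cd}$ for $t\in c\setminus d$. Fix two faces $a=\{x,y,w\}$ and $b$ with the common edge $\{x,y\}$. Put $C_{ab}=R_{ab}(z_x,1)$ and $C_{ba}=C_{ab}^*$, and let $C_e=R_e$ for all other pairs~$e$. A face $c\ne a,b$ misses $x$ or $y$, and so $G_{ac}G_{ab}\ge Z_a$. By~\eqref{e:comp}, we have $(z_x,1)\in R_{ac}\circ R_{cb}$. Therefore $C$ is a twist of~$R$.

Suppose that $(g_c)$ is a solution of~$C$. For each vertex $t$, all the $g_c$ with $t\in c$ have the same image in $\overline E_t$. Multiplying the solution on the left by a suitable tuple $(\pi_c(g))\in H(R)$, we may therefore assume that $g_c\in Z_c$ for all~$c$. Write $g_c=\prod_{t\in c}z_t^{m_t}$ and put
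$$
m_c(s,t)=m_s-m_t\in\mF_p,\qquad s,t\in c.
$$
This number is well defined, because the image of $g_c$ in $E_{st}$ is $z_s^{m_c(s,t)}$. If faces $c$ and $d$ share an edge $\{s,t\}$, then $m_c(s,t)=m_d(s,t)$, with the single exception
$$
m_a(x,y)=m_b(x,y)+1.
$$
Now orient the sphere, and sum $m_c(s,t)$ over all faces $c$ and all oriented edges $(s,t)$ of the boundary of~$c$. Each face contributes~$0$. On the other hand, each edge occurs once in each direction, so the sum equals~$\pm1$. This contradiction shows that $R$ is not separable, and completes the proof.\qed\medskip

Observe that $C_p\in\Sigma(G_a)$ for all~$a$. So the condition in statement~(1) of Theorem~\ref{t:four} is not necessary in general, as the proper subfamilies show for $n\ge 6$.

\section{Quasiregular coherent configurations with four fibers}\label{s:four}

Let $I=\{1,2,3,4\}$ and $G_i=C_p\times C_p$, regarded as a vector space over $\mF_p$. Let $R$ be a system such that for each $i$, the $G_{ij}$ are three distinct subgroups of order~$p$. The configurations $\cX(R)$ are those considered in \cite[Section~7]{HKP}. For distinct $a,i,j$, the set $R_{ij}\cap(G_{ia}\times G_{ja})$ is the graph of an isomorphism $\sigma_{ija}:G_{ia}\to G_{ja}$. It is shown there that condition~(3) below is necessary for schurity. The authors ask whether it is sufficient, and what its analog for separability is. Special cases of the answer can be found in \cite{FKV} for $p=2$ and, in the form of association schemes, in~\cite{R}.

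\begin{proposition}
In the above notation, the following are equivalent:
\begin{enumerate}
\item $\cX(R)$ is schurian,
\item $\cX(R)$ is not separable,
\item the composite of $\sigma_{ija}$, $\sigma_{jka}$, and $\sigma_{kia}$ is the identity map of $G_{ia}$ whenever $\{a,i,j,k\}=I$.
\end{enumerate}
\end{proposition}

\begin{proof}
The space $H=H(R)$ is defined by six linear equations in eight unknowns. If $h\in H$ and $h_i=h_j=0$, then $h_k\in G_{ki}\cap G_{kj}=0$ for the other indices~$k$. So $H$ embeds in each of the three-dimensional spaces $R_{ij}$. Thus $\dim H\in\{2,3\}$, and (1) means that $\dim H=3$.

Since $G_{ij}+G_{ik}=G_i$, any choice of right-hand sides in the six equations gives a twist. So $R$ is separable exactly when the equations are independent, that is, $\dim H=2$. Hence (1) and (2) are equivalent.

Finally, (3) says that all the spaces $K_a=\{h\in H:h_a=0\}$ are nonzero. This is true if $\dim H=3$. Conversely, if they are nonzero, then $\pr_a(K_i)=G_{ai}$ for all $i\ne a$. Hence $\pr_a(H)=G_a$ and $\dim H=2+\dim K_a\ge 3$.
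\end{proof}

For odd $p$, both cases occur. Indeed, let $G_i$ be the space of functions $x_i:I\setminus\{i\}\to\mF_p$ with zero sum, and define $R_{ij}$ by $x_i(j)=-x_j(i)$. Then $H$ is the three-dimensional space of circulations on the complete graph with four vertices. Multiplying one side of one of these equations by a scalar other than $0$ and $1$ destroys condition~(3). For $p=2$, condition~(3) always holds, so the prime in \cite[Proposition~7.2]{HKP} has to be odd.\medskip

We finish with two questions. The groups in Theorem~\ref{t:sphere} have derived length three; does the criterion of Corollary~\ref{c:nilp} hold for metabelian groups? And can tame families, given by multiplication tables, be recognized in polynomial time?

\end{document}
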